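\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E_p}
\newcommand{\Rk}{\mathcal R_k}
\newcommand{\e}{\varepsilon}

\title[Excited states of the scalar field equation]{Degeneracy and symmetry breaking for the excited states of the scalar field equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the radial sign-changing solutions of $-\Delta u+u=|u|^{p-1}u$ in $\R^N$ are nondegenerate, and whether they have least energy among sign-changing solutions. Both answers are negative in general. In every dimension $N\ge2$, degenerate radial solutions exist for a dense set of subcritical exponents. When $N\ge3$ this set is countable, and nonradial solutions bifurcate at a dense subset of it. In the plane, for large $p$, there is a sign-changing solution with less energy than every radial sign-changing solution. The proofs rest on the asymptotic analysis of a singular eigenvalue problem.
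\end{abstract}

{\bf Keywords:} scalar field equation; nodal solutions; nondegeneracy; Morse index; singular eigenvalues; symmetry breaking.

{\bf AMS Subject Classifications:} 35J61, 35B06, 35B32, 35P20.

\tableofcontents

\section{Introduction}

This paper is concerned with the scalar field equation
\begin{equation}\label{SF}
-\Delta u+u=|u|^{p-1}u,\qquad u\in H^1(\R^N),
\end{equation}
where $N\ge2$ and $1<p<p_S$. Here $p_S=\frac{N+2}{N-2}$ if $N\ge3$, and $p_S=\infty$ if $N=2$. Its solutions are the profiles of standing waves of the nonlinear Schr\"odinger equation and the steady states of the nonlinear Klein--Gordon equation. The positive solution, or ground state, is radial, unique up to translations and nondegenerate \cite{K,We}. Sign-changing solutions are called excited states.

For $k\ge1$ let $\Rk(p)$ be the set of radial solutions with $u(0)>0$ and exactly $k$ zeros in $(0,\infty)$. It is not empty \cite{JK,BW1}. Berestycki and Lions \cite{BL} conjectured that it has a single element. Tang \cite{T} proved this for $N\ge3$, and his theorem has been extended to other nonlinearities \cite{CW,GJL}. These results take place in the radial class. We address two questions that arise once nonradial perturbations are allowed.

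\medskip

The first is about the linearized operator
\[
L_u=-\Delta+1-p|u|^{p-1}.
\]
A radial solution is \emph{nondegenerate} if the kernel of $L_u$ in $H^1(\R^N)$ is spanned by $\partial_1u,\dots,\partial_Nu$, and \emph{degenerate} otherwise. \emph{Are the radial excited states nondegenerate?} The kernel governs the dynamics near $u$. The multi-solitons of \cite{CM} are built without knowing it, and in \cite{CY} the rate of convergence of damped waves to an excited state depends on it. Nondegeneracy has been proved for a family of nonradial solutions \cite{AMW}. To our knowledge the question was open for the radial ones, and no degenerate solution of \eqref{SF} was known.

The second is about the energy
\[
\E(u)=\frac12\int_{\R^N}(|\nabla u|^2+u^2)-\frac1{p+1}\int_{\R^N}|u|^{p+1}.
\]
Let $c_0$ be the energy of the ground state. Let $c_{\rm nod}$ and $c_{\rm nod}^{\rm rad}$ be the infima of $\E$ over sign-changing solutions and over radial sign-changing solutions. \emph{Is the first excited level radial, that is, does $c_{\rm nod}=c_{\rm nod}^{\rm rad}$ hold?} In a ball the answer is no \cite{AP}, because least energy nodal solutions minimize on the nodal Nehari set and have Morse index two. This argument is not available in $\R^N$. There the infimum on the nodal Nehari set is $2c_0$, while $c_{\rm nod}>2c_0$ by a theorem of Weth \cite{W}. Nonradial solutions exist \cite{BW2,LU,MPW}, but we know of none that was shown to lie below $c_{\rm nod}^{\rm rad}$.

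We use the method by which Amadori and Gladiali \cite{AG,AG2} treated the H\'enon problem in the disc. One considers the eigenvalues of the linearized operator with the singular weight $|x|^{-2}$, for which the angular variable only produces a shift. One computes them from a limit problem, and then compares Morse indices in spaces of symmetric functions. For related uses of this scheme in bounded domains see \cite{AG1,DIP,GI}. In those works the limit profile consists of finitely many bubbles. The main new point here is a different limit, in which $p$ is fixed and the number of nodes diverges. It leads to a periodic Schr\"odinger operator.

\medskip

In Section \ref{sec:2} we describe the radial solutions with many nodes. In Section \ref{sec:3} we show that their singular eigenvalues have an asymptotic density which depends on $p$. This answers the first question.

\begin{theorem}\label{thm:dense}
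Let $N\ge2$ and let $I\subset(1,p_S)$ be an open interval. For every sufficiently large $k$ there exist $p\in I$ and a degenerate solution $u\in\Rk(p)$.
\end{theorem}

In dimension $N\ge3$ we can say more by means of the following result. Its second assertion is established in \cite{T} in the course of proving the first.

\begin{theoremA}[\cite{T}]
Let $N\ge3$, $1<p<p_S$ and $k\ge1$. Then $\Rk(p)$ has exactly one element $u_{k,p}$, and the kernel of $L_{u_{k,p}}$ contains no nonzero radial function.
\end{theoremA}

\begin{theorem}\label{thm:count}
Let $N\ge3$. For each $k\ge1$ the set
\[
D_k=\{p\in(1,p_S):u_{k,p}\text{ is degenerate}\}
\]
has no accumulation point in $(1,p_S]$. Consequently all radial excited states are nondegenerate if and only if $p$ lies outside a countable dense subset of $(1,p_S)$.
\end{theorem}

Section \ref{sec:4} deals with nonradial solutions, by which we mean solutions that are not radial about any point.

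\begin{theorem}\label{thm:bif}
Let $N\ge3$ and let $I\subset(1,p_S)$ be an open interval. For every sufficiently large $k$ there exist $p_*\in I\cap D_k$, exponents $p_n\to p_*$, and nonradial solutions $v_n$ of \eqref{SF} with $p=p_n$, such that $v_n\to u_{k,p_*}$ in $H^1(\R^N)$.
\end{theorem}

The last result answers the second question.

\begin{theorem}\label{thm:plane}
Let $N=2$. For every sufficiently large $p$ there is a sign-changing solution $\bar u$ of \eqref{SF}, invariant under the rotation of angle $\pi/2$, such that
\[
c_{\rm nod}\le\E(\bar u)<c_{\rm nod}^{\rm rad}<5c_0 .
\]
In particular no radial solution has least energy among the sign-changing ones.
\end{theorem}

Theorems \ref{thm:dense} and \ref{thm:plane} do not use Theorem A. We do not decide whether a prescribed exponent, such as $p=3$, is degenerate, nor whether $c_{\rm nod}$ is attained. The Appendix contains the facts we need on the periodic operator and on analytic dependence upon $p$.

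\section{The Lane--Emden core and the profile of solutions with many nodes}\label{sec:2}

Near the origin, a radial solution with $u(0)$ large is a rescaled solution of
\begin{equation}\label{Ue}
U''+\frac{N-1}rU'+|U|^{p-1}U=\e^2U,\qquad U(0)>0,\quad U'(0)=0,
\end{equation}
with $\e$ small. We use the classical Emden--Fowler transformation
\begin{equation}\label{EF}
U(r)=r^{-a}y(t),\quad t=\frac{r^\sigma}\sigma,\quad a=\frac{2(N-1)}{p+3},\quad\sigma=\frac{N+2-(N-2)p}{p+3}.
\end{equation}
Note that $0<\sigma<1$ and $\sigma=2a+2-N=1-a(p-1)/2$. Equation \eqref{Ue} becomes
\begin{equation}\label{y}
y''+|y|^{p-1}y=g(t)y,\qquad g=\frac b{t^2}+\e^2r^{2-2\sigma},\qquad b=\frac{a(N-2-a)}{\sigma^2}.
\end{equation}
Put
\[
\omega=\Big(\frac12y'^2+\frac{|y|^{p+1}}{p+1}\Big)^{\frac{p-1}{2(p+1)}}.
\]
The quantity in parentheses has derivative $gyy'$, and $|yy'|$ is bounded by a constant times its power $\frac{p+3}{2(p+1)}$. Hence
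\begin{equation}\label{omega}
|\omega'|\le C|g|,\qquad C=C(p).
\end{equation}
We also recall the Pohozaev identity for \eqref{Ue}. If
\[
P(r)=r^N\Big(\frac12U'^2+\frac{|U|^{p+1}}{p+1}-\frac{\e^2}2U^2\Big)+\frac{N-2}2r^{N-1}UU',
\]
then
\begin{equation}\label{Poh}
P'=r^{N-1}\big(\eta|U|^{p+1}-\e^2U^2\big),\qquad\eta=\frac N{p+1}-\frac{N-2}2>0 .
\end{equation}
Finally, let $w$ be the solution of
\[
w''+|w|^{p-1}w=0,\qquad w>0\text{ in }(0,1),\qquad w(0)=w(1)=0 .
\]
It satisfies $w(t+1)=-w(t)$. We denote by $\omega_*$ the constant value of $\omega$ for $w$.

\begin{lemma}\label{lem:LE}
There is a solution $\bar U$ of \eqref{Ue} with $\e=0$ for which $\omega(t)\to\omega_*$ as $t\to\infty$. The corresponding function $\bar y$ is bounded for $t\ge1$. It has infinitely many zeros $\bar t_j$, and $\bar t_{j+1}-\bar t_j\to1$.
\end{lemma}

\begin{proof}
Take any solution with $\e=0$. By \eqref{omega}, $\omega$ has a limit $\omega_\infty$ and $|\omega-\omega_\infty|\le C/t$. If $\omega_\infty=0$, then $|y|+t|y'|\le Ct^{-2/(p-1)}$, that is $|U|+r|U'|\le Cr^{-2/(p-1)}$. Since $p<p_S$, this gives $P(r)\to0$ as $r\to\infty$, which contradicts \eqref{Poh} and $P(0)=0$. So $\omega_\infty>0$.

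Replacing $U$ by $\lambda^{2/(p-1)}U(\lambda\,\cdot)$ multiplies $\omega_\infty$ by $\lambda^\sigma$, so we can arrange $\omega_\infty=\omega_*$. As $g\to0$, on intervals of fixed length going to infinity $\bar y$ is arbitrarily close in $C^1$ to a translate of $w$. The remaining assertions follow.
\end{proof}

We turn to \eqref{SF}. Let $F(s)=\frac{|s|^{p+1}}{p+1}-\frac{s^2}2$, and let $s_*=(\frac{p+1}2)^{1/(p-1)}>1$ be its positive zero. For $u\in\Rk(p)$ the function $H=\frac12u'^2+F(u)$ satisfies $H'=-(N-1)u'^2/r$ and tends to $0$, so $H>0$. At a critical point of $u$ we therefore have $|u|>s_*$, and $|u|$ has a strict local maximum there. Hence the zeros $r_j$ and the critical points $\rho_j$ of $u$ interlace:
\[
0=\rho_0<r_1<\rho_1<\dots<r_k<\rho_k .
\]

\begin{lemma}\label{lem:comp}
Let $I\subset(1,p_S)$ be a compact interval.
\begin{enumerate}
\item[(i)] As $k\to\infty$, $u(0)\to\infty$ uniformly for $p\in I$ and $u\in\Rk(p)$.
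\item[(ii)] For each $k$, the set $\{(p,u):p\in I,\ u\in\Rk(p)\}$ is compact in $I\times(H^1\cap L^\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The constants below depend only on $N$ and $I$. Where $|u|\ge s_*$ we have $-\Delta|u|\ge\frac{p-1}2|u|$, so every interval on which $|u|\ge s_*$ has length at most $C$. Where $|u|\le s_*$ we use $u'^2=2(H-F(u))\ge-2F(u)$. It shows that $|u|$ descends from $s_*$ to $1$ inside $[\rho_j,\rho_j+C]$, and that during this descent
\[
\int u'^2\,dr\ge\int_1^{s_*}\sqrt{-2F}\,ds\ge c .
\]
With $\rho_{k+1}=\infty$ we get
\begin{equation}\label{loss}
H(\rho_j)\ge H(\rho_j)-H(\rho_{j+1})\ge\frac c{1+\rho_j}.
\end{equation}
On $[\rho_{j-1},\rho_j]$ the function $u$ is monotone and $H\ge H(\rho_j)$. Thus
\[
\rho_j-\rho_{j-1}\le C+\int_{-s_*}^{s_*}\frac{ds}{\sqrt{2(H(\rho_j)-F(s))}}\le C\log(2+\rho_j),
\]
whence $\rho_j\le Cj\log(j+1)$. Summing \eqref{loss} gives $F(u(0))\ge c\sum_{j=1}^k(j\log(j+1))^{-1}$, which proves (i).

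Now fix $k$. If $u(0)$ were unbounded, a rescaled sequence would converge in $C^1_{\rm loc}$ to a solution of \eqref{Ue} with $\e=0$. By Lemma \ref{lem:LE} the limit has infinitely many simple zeros, which is impossible. Moreover $\rho_k$ is bounded, and for $r\ge\rho_k+C$ we have $|u|\le1$ and $|u'|\ge\sqrt{-2F(u)}\ge c|u|$. So the solutions decay exponentially, uniformly. Compactness follows, and the number of zeros is preserved in the limit because they are simple and stay bounded.
\end{proof}

Fix $p$. Given $u\in\Rk(p)$, define $\e$ by $\e^{2/(p-1)}u(0)=\bar U(0)$. Then $U(r)=\e^{2/(p-1)}u(\e r)$ solves \eqref{Ue}. Let $y$ be given by \eqref{EF}, and let $t_j$ be the zero of $y$ corresponding to $r_j$. By Lemma \ref{lem:comp}, as $k\to\infty$ we have
\begin{equation}\label{core}
\e\to0,\qquad U\to\bar U\ \text{ in }C^1_{\rm loc}[0,\infty),\qquad t_j\to\bar t_j\ \text{ for each }j,
\end{equation}
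uniformly for $u\in\Rk(p)$. The periodic pattern persists far beyond this core.

\begin{lemma}\label{lem:per}
Given $\delta>0$ and an integer $m\ge1$, there is $j_0$ with the following property. For every $R>0$, if $k$ is large enough, $u\in\Rk(p)$, $j\ge j_0$ and $r_j\le R$, then
\[
\|y(t_j+\cdot)-(-1)^jw\|_{C^1[0,m+1]}+\|g(t_j+\cdot)\|_{C[0,m+1]}\le\delta .
\]
\end{lemma}

\begin{proof}
In the region $\e r\le2R$ the second term of $g$ is at most $\e^{2\sigma}(2R)^{2-2\sigma}$, and its integral in $t$ is at most $\e^\sigma(2R)^{2-\sigma}$. Both bounds tend to $0$ as $k\to\infty$. For fixed $T$, it follows from \eqref{omega} and \eqref{core} that
\[
|\omega-\omega_*|\le C/T+o(1),\qquad|g|\le C/T^2+o(1)
\]
in the part of this region where $t\ge T$. Choose $j_0$ with $\bar t_{j_0}>T$. For large $k$, the intervals $[t_j,t_j+m+1]$ in the statement lie in that part. If $T$ is large, the claim follows from continuous dependence for \eqref{y}.
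\end{proof}

\section{Singular eigenvalues and degeneracy}\label{sec:3}

Let $u\in\Rk(p)$. Following \cite{AG,AG2}, we consider the negative eigenvalues $\nu_1<\nu_2<\cdots$ of the singular problem
\[
L_u\psi=\frac\nu{|x|^2}\psi,\qquad\psi\text{ radial},\quad\psi\in H^1(\R^N),\quad\frac\psi{|x|}\in L^2(\R^N).
\]
For $\mu>0$ let $n_\mu(u)$ be the number of these eigenvalues below $-\mu$. It is the Morse index of the form
\[
q_\mu(\psi)=\int_0^\infty\Big(\psi'^2+\Big(1-p|u|^{p-1}+\frac\mu{r^2}\Big)\psi^2\Big)r^{N-1}dr .
\]
By Sturm's oscillation theorem, it is also the number of zeros in $(0,\infty)$ of the regular solution of
\begin{equation}\label{mode}
\psi''+\frac{N-1}r\psi'+\Big(p|u|^{p-1}-1-\frac\mu{r^2}\Big)\psi=0 .
\end{equation}
We write $n_0(u)$ for the radial Morse index.

Let $\mu_\ell=\ell(\ell+N-2)$. On functions $\psi(r)Y$, with $Y$ a spherical harmonic of degree $\ell$, the quadratic form of $L_u$ reduces to $q_{\mu_\ell}$. The function $u'$ solves \eqref{mode} with $\mu=\mu_1=N-1$ and has $k$ positive zeros. So $\nu_{k+1}=-(N-1)$, and the kernel in degree one consists exactly of the translations. Therefore
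\begin{equation}\label{crit}
u\text{ is degenerate}\iff
\begin{cases}L_u\text{ has a radial kernel, or}\\ \nu_j=-\mu_\ell\text{ for some }j\text{ and some }\ell\ge2.\end{cases}
\end{equation}
The essential spectrum of $L_u$ is $[1,\infty)$. Hence $n_{\mu_\ell}(u)$ is constant along any path $(p,u)$, continuous in $\R\times L^\infty$, on which $-\mu_\ell$ is never a singular eigenvalue.

\subsection{The case of many nodes}

The limit problem is Hill's equation
\begin{equation}\label{Hill}
\phi''+(p|w|^{p-1}+\lambda)\phi=0,
\end{equation}
whose coefficient has period $1$. For $\xi\in[0,1]$ let $\lambda(\xi)$ be its lowest eigenvalue under the condition $\phi(t+1)=e^{i\pi\xi}\phi(t)$. Let $\kappa(\lambda)$ be the mean number of zeros per unit length of its real solutions.

We use the following facts of Floquet theory \cite{E}. The function $\kappa$ is continuous and nondecreasing. It vanishes for $\lambda\le\lambda(0)$, and $\kappa(\lambda(\xi))=\xi$. The number of zeros of a nontrivial real solution in an interval of integer length $m$ differs from $m\kappa(\lambda)$ by at most an absolute constant.

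In Lemma \ref{lem:gap} we check that $\lambda(1)<0$ and that $\kappa=1$ on $[\lambda(1),0]$. So we can define
\begin{equation}\label{theta}
\Theta(p)=\int_0^1\frac{d\xi}{\sqrt{-\lambda(\xi)}}=\int_0^\infty\big(1-\kappa(-x^{-2})\big)\,dx,\qquad\theta(p)=\frac{\Theta(p)}\sigma .
\end{equation}
The next proposition counts the singular eigenvalues in $[-\mu,-(N-1))$.

\begin{proposition}\label{prop:weyl}
Fix $p\in(1,p_S)$ and $\delta>0$. For every sufficiently large $\mu$ there is $k_0$ such that
\[
\big|k-n_\mu(u)-\theta(p)\sqrt\mu\,\big|\le\delta\sqrt\mu\qquad\text{for all }k\ge k_0,\ u\in\Rk(p).
\]
\end{proposition}

\begin{proposition}\label{prop:theta}
The function $\theta$ is real analytic on $(1,p_S)$ and is not constant on any interval.
\end{proposition}

Proposition \ref{prop:theta} is proved in the Appendix. We first show how the two statements give the theorem.

\begin{proof}[Proof of Theorem \ref{thm:dense}]
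Choose $p_1<p_2$ in $I$ with $\theta(p_1)\ne\theta(p_2)$. By Proposition \ref{prop:weyl} there is $\ell\ge2$ such that, for all large $k$,
\begin{equation}\label{jump}
n_{\mu_\ell}(u_1)\ne n_{\mu_\ell}(u_2)\qquad\text{whenever }u_1\in\Rk(p_1),\ u_2\in\Rk(p_2).
\end{equation}
Suppose that every $u\in\Rk(p)$ with $p\in[p_1,p_2]$ is nondegenerate. By the implicit function theorem in the radial class, each of them lies on a locally unique branch parametrized by $p$. Nearby solutions on this branch still have $k$ zeros. Indeed the zeros are simple, and a new zero far from the origin would be followed by a point where $|u|>1$, which the radial lemma excludes.

By Lemma \ref{lem:comp}(ii), a branch starting at $p_1$ extends continuously to $[p_1,p_2]$. By \eqref{crit}, $n_{\mu_\ell}$ is constant along it. This contradicts \eqref{jump}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weyl}]
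Let $\psi$ be the regular solution of \eqref{mode}, and set $\Lambda=\sqrt\mu/\sigma$. The substitution $\psi(\e r)=r^{-a}\phi(t)$ gives
\begin{equation}\label{phi}
\phi''+\Big(p|y|^{p-1}-g-\frac{\Lambda^2}{t^2}\Big)\phi=0 .
\end{equation}
We count the zeros of $\phi$, choosing parameters in the following order. First come $x_0$ small and $X$ large, depending only on $N$ and $p$. In particular we require $\kappa(-x^{-2})=0$ for $x\le x_0$, and $\kappa(-x^{-2})=1$ for $x\ge X$. Next come an integer $m$, then $\mu$, and last $k$. We write $o(1)$ for a quantity which, for fixed $m$, is as small as we wish when $\mu$ is large and $k\ge k_0(\mu)$, uniformly in $u$.

Let $j_1$ and $J$ be the least multiples of $m$ exceeding $x_0\Lambda$ and $X\Lambda$. By Lemma \ref{lem:LE} and \eqref{core}, $t_j=j(1+o(1))$ uniformly for $j_1\le j\le J$.

\emph{Step 1: the interval $(0,t_{j_1}]$.} Here $t\le2x_0\Lambda$ and $t^2g\ge b$. By Lemma \ref{lem:LE} and \eqref{core} we also have
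\[
t^2|y|^{p-1}=\sigma^{-2}r^2|U|^{p-1}\le C(1+t^2),\qquad C=C(N,p).
\]
If $x_0$ is small and $\mu$ is large, the coefficient in \eqref{phi} is negative. So $\phi$ has at most one zero in this interval.

\emph{Step 2: the interval $(t_{j_1},t_J]$.} We split it into blocks $(t_j,t_{j+m}]$, with $j$ a multiple of $m$. By Lemma \ref{lem:per} each block has length $m+o(1)$, and on it the coefficient in \eqref{phi} equals
\[
p|w(t-t_j)|^{p-1}-\frac{\Lambda^2}{j^2}+o(1).
\]
By Sturm comparison with \eqref{Hill} and the continuity of $\kappa$, the block contains $m\,\kappa(-\Lambda^2/j^2)+O(1)$ zeros of $\phi$, where $O(1)$ is bounded by an absolute constant. Summing over the blocks, the number of zeros in $(t_{j_1},t_J]$ is
\[
\Lambda\Big(\int_0^X\kappa(-x^{-2})\,dx+O(X/m)+o(1)\Big).
\]

\emph{Step 3: the interval $(t_J,\infty)$.} We claim that $\psi$ has between $k-J$ and $k-J+2$ zeros in $(r_J,\infty)$. Since $\mu>N-1$, there is a zero of $u'$ between any two zeros of $\psi$. As $u'$ has $k-J+1$ zeros in $(r_J,\infty)$, the upper bound follows.

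For the lower bound let $J\le j<k$, and let $u_j$ be the restriction of $u$ to $(r_j,r_{j+1})$, extended by zero. By the equation,
\[
q_\mu(u_j)=-(p-1)\int_{r_j}^{r_{j+1}}(u'^2+u^2)r^{N-1}dr+\mu\int_{r_j}^{r_{j+1}}u^2r^{N-3}dr .
\]
This is negative if $r_j\ge R:=\sqrt{\mu/(p-1)}$. If $r_j<R$, Lemma \ref{lem:per} gives $t_{j+1}-t_j\le2$, while $t_j\ge J/2$. Thus $r_{j+1}/r_j\le1+C/J$, and the Poincar\'e inequality yields
\[
\int_{r_j}^{r_{j+1}}u'^2r^{N-1}dr\ge cJ^2\int_{r_j}^{r_{j+1}}u^2r^{N-3}dr,\qquad c=c(N,p)>0 .
\]
Since $J^2\ge X^2\mu/\sigma^2$, we get $q_\mu(u_j)<0$ again, provided $X$ was chosen large. Hence $\psi$ vanishes in each of the $k-J$ intervals $(r_j,r_{j+1})$, and the claim is proved.

Adding the three contributions and using \eqref{theta}, we obtain
\[
k-n_\mu(u)=\Lambda\big(\Theta(p)+O(X/m)+o(1)\big).
\]
It remains to take $m$ large.
\end{proof}

\subsection{The case of a fixed number of nodes}

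Here $N\ge3$ and $k$ is fixed. By Theorem A and Lemma \ref{lem:comp}, the map $p\mapsto u_{k,p}$ is continuous. Near the critical exponent only the modes $\ell=0,1$ contribute to the Morse index. For the Lane--Emden problem in a ball this was found in \cite{DIP}.

\begin{lemma}\label{lem:near}
If $p$ is close enough to $p_S$, then $q_{\mu_\ell}$ is positive definite at $u_{k,p}$ for every $\ell\ge2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $Z_\ell$ be the set of exponents for which $-\mu_\ell$ is a singular eigenvalue of $u_{k,p}$. By \eqref{crit} and Theorem A, $D_k=\bigcup_{\ell\ge2}Z_\ell$. By Lemma \ref{lem:an}, $Z_\ell$ is locally the zero set of a real analytic function. Its accumulation points in $(1,p_S)$ therefore form an open and closed set, which is empty by Lemma \ref{lem:near}.

On a compact interval of exponents, $r^2|u_{k,p}|^{p-1}$ is bounded, so only finitely many $Z_\ell$ meet that interval. Lemma \ref{lem:near} also excludes accumulation at $p_S$. Hence $\bigcup_kD_k$ is countable. It is dense by Theorem \ref{thm:dense}.
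\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:near}]
By uniqueness, $u=u_{k,p}$ is the solution constructed in \cite{BW1}. It minimizes $\E$ among radial functions made of $k+1$ consecutive pieces of alternating sign, each on the Nehari manifold. Comparison with fixed test functions gives $\|u\|_{H^1}^2=\int|u|^{p+1}\le C$ as $p\to p_S$. We use \eqref{Poh} with $\e=1$, noting that $\eta\to0$. It gives $P\le C\eta$ and $\|u\|_2^2\le C\eta$.

Let $W=r^2|u|^{p-1}$ and $0<\delta\le1$. Completing the square in $P$, we find
\[
r^{N-2}u^2\Big(\frac W{p+1}-\frac{r^2}2-\frac{(N-2)^2}8\Big)\le P\le C\eta .
\]
If $r\le\delta$ and $pW\ge1$, then $r^{N-2}u^2=r^{N-2-\frac4{p-1}}W^{\frac2{p-1}}\ge c$. Since $p(p+1)\to2N(N+2)/(N-2)^2$, it follows that for all $r\le\delta$
\[
pW\le\frac{N(N+2)}4+C\delta^2+o(1)<\frac{(N+2)^2}4,
\]
provided $\delta$ is fixed small and $p$ is close to $p_S$.

For $r\ge\delta$ we have $r^{N-1}u^2\le C\|u\|_2\|\nabla u\|_2\to0$, so $p|u|^{p-1}<1$ there. The lemma follows from Hardy's inequality, because $\frac{(N-2)^2}4+\mu_\ell\ge\frac{(N+2)^2}4$ for $\ell\ge2$.
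\end{proof}

\section{Nonradial solutions in spaces of invariant functions}\label{sec:4}

For a closed subgroup $G$ of $O(N)$, let $H^1_G$ be the space of $G$-invariant functions in $H^1(\R^N)$. Critical points of $\E$ on $H^1_G$ solve \eqref{SF}. Let $d_G(\ell)$ be the dimension of the space of $G$-invariant spherical harmonics of degree $\ell$. The Morse index in $H^1_G$ of a radial solution is
\begin{equation}\label{mG}
{\rm m}_G(u)=\sum_{\ell\ge0}d_G(\ell)\,n_{\mu_\ell}(u).
\end{equation}

\subsection{Bifurcation from the radial solutions}

We use the following case of the theorem in \cite{PW}; see also \cite{SW}. Let $\Phi_p$, $p\in[p_1,p_2]$, be a continuous family of $C^2$ functionals on a Hilbert space, with $\nabla\Phi_p(0)=0$. Assume that the Hessians at $0$ are compact perturbations of the identity, and that at $p_1$ and $p_2$ they are invertible with different Morse indices. Then nonzero critical points bifurcate from $0$ at some $p_*\in(p_1,p_2)$.

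\begin{proof}[Proof of Theorem \ref{thm:bif}]
Since $\bigcup_kD_k$ is countable, we can choose $p_1<p_2$ in $I$, outside this set, with $\theta(p_1)\neq\theta(p_2)$. For large $k$, \eqref{jump} holds. Let $\ell_*\ge2$ be the largest $\ell$ for which the numbers $n_{\mu_\ell}$ at $p_1$ and $p_2$ differ. Consider the groups
\[
G_1=O(2)\times O(N-2),\qquad G_2=\Z_{\ell_*}\times O(N-2),
\]
where $\Z_{\ell_*}$ acts by rotations of the first two variables.

A polynomial of degree $\ell$ contains only angular frequencies up to $\ell$ in these variables. Hence $d_{G_2}(\ell)=d_{G_1}(\ell)$ for $\ell<\ell_*$. Moreover $d_{G_2}(\ell_*)=d_{G_1}(\ell_*)+2$, the extra harmonics being the real and imaginary parts of $(x_1+ix_2)^{\ell_*}$. By \eqref{mG}, the difference ${\rm m}_{G_2}-{\rm m}_{G_1}$ takes different values at $p_1$ and $p_2$. So ${\rm m}_G(u_{k,p_1})\ne{\rm m}_G(u_{k,p_2})$ for one of the two groups, which we call $G$.

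The group $G$ fixes no nonzero vector, so $d_G(1)=0$ and the Hessians on $H^1_G$ are invertible at $p_1$ and $p_2$. We apply the theorem above to $\Phi_p=\E(u_{k,p}+\cdot)$ on $H^1_G$. We obtain $p_n\to p_*$ and solutions $v_n\ne u_{k,p_n}$ converging to $u_{k,p_*}$. By the implicit function theorem, $p_*\in D_k$.

For large $n$, $v_n$ is not radial about the origin, by Theorem A and the implicit function theorem in the radial class. It is not radial about another point, because its centre would be fixed by $G$.
\end{proof}

\subsection{The first excited level in the plane}

Let $N=2$. We use the following form of the Moser--Trudinger inequality. As $p\to\infty$,
\begin{equation}\label{MT}
\|\phi\|_{p+1}^2\le\frac{(1+o(1))\,p}{8\pi e}\,\|\phi\|_{H^1}^2\qquad\text{uniformly for }\phi\in H^1(\R^2).
\end{equation}
For $\phi\in H^1_0(B_1)$ the same holds with $\|\nabla\phi\|_2$ in place of $\|\phi\|_{H^1}$ \cite{RW}. To obtain \eqref{MT}, expand the exponential in Ruf's inequality \cite{R},
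\[
\sup_{\|\phi\|_{H^1}\le1}\int_{\R^2}(e^{4\pi\phi^2}-1)<\infty,
\]
and use Stirling's formula and interpolation.

For $\phi\ne0$ put $S(\phi)=\|\phi\|_{H^1}^2/\|\phi\|_{p+1}^2$. The multiple of $\phi$ that lies on the Nehari manifold has energy
\begin{equation}\label{Neh}
\frac{p-1}{2(p+1)}S(\phi)^{\frac{p+1}{p-1}}\ge c_0 .
\end{equation}
The nodal Nehari set consists of the functions whose positive and negative parts both lie on the Nehari manifold. On its radial part, $\E$ attains its minimum at a solution $u\in\mathcal R_1(p)$ \cite{BW1}. Thus $\E(u)=c_{\rm nod}^{\rm rad}$.

Two properties of this solution are needed. Its energy is below that of five ground states, and it is unstable under perturbations with fourfold symmetry.

\begin{proposition}\label{prop:en}
For large $p$ we have $\E(u)<5c_0$ and $\|u\|_{H^1}^2\le C/p$.
\end{proposition}

\begin{proposition}\label{prop:four}
For large $p$ there is $\phi\in C_c^\infty(r_1,\infty)$ with $q_{16}(\phi)<0$. In particular $\nu_1<-16$.
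\end{proposition}

The second proposition is the analogue in $\R^2$ of a property known in the disc. There, nodal solutions with this symmetry were found in \cite{GI,AG}, and the limit profile in \cite{GGP}. The first proposition is what restores compactness.

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Let $v=\max(-u,0)$ and $\zeta=\phi(r)\cos4\vartheta$ in polar coordinates. For small $\tau$, the function $v+\tau\zeta$ is nonnegative and has the same support as $v$. The terms linear in $\tau$ vanish by angular integration, and $\|v\|_{H^1}^2=\int v^{p+1}$. Therefore
\[
\frac{S(v+\tau\zeta)}{S(v)}=1+\tau^2\frac{\pi q_{16}(\phi)}{\|v\|_{H^1}^2}+o(\tau^2)<1 .
\]
We cut off $v+\tau\zeta$ far from the origin, project it on the Nehari manifold, and subtract it from $\max(u,0)$. This gives a compactly supported $\Z_4$-invariant element of the nodal Nehari set with energy $c'<c_{\rm nod}^{\rm rad}<5c_0$.

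For large $R$, let $u_R$ minimize $\E$ on the $\Z_4$-invariant nodal Nehari set of $H^1_0(B_R)$. It exists and solves the equation in $B_R$, by the arguments of \cite{CCN,BWe} as used in \cite{AG}. We have $\E(u_R)\le c'$. Hence $u_R$ is bounded in $H^1$ and, by elliptic regularity, in $C^{1,\alpha}(\overline{B_R})$.

Let $x_R$ be a maximum point of $u_R$, so that $u_R(x_R)\ge1$. Suppose that $|x_R|\to\infty$ along a sequence. Then $u_R(\cdot+x_R)$ subconverges to a solution $z$ in the plane, or in a half-plane with zero boundary values, and $z(0)\ge1$. The function $z^+$ lies on the Nehari manifold, so $\E(z^+)\ge c_0$. On that manifold $\E$ is a fixed multiple of $\int|\cdot|^{p+1}$, and the four rotated copies of $x_R$ move apart. By Fatou's lemma, $\liminf\E(u_R^+)\ge4c_0$. Since $\E(u_R^-)\ge c_0$, this contradicts $c'<5c_0$.

So the maximum points of $u_R$ stay bounded, and the same argument applies to the minimum points. A subsequence of $u_R$ converges locally to a $\Z_4$-invariant solution $\bar u$ of \eqref{SF}. It takes both signs, and $\E(\bar u)\le c'<c_{\rm nod}^{\rm rad}$.
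\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:en}]
We use two continuous functions which are piecewise affine in $s=\log r$. The first, $\phi_1$, equals $1$ for $s\le-9p/20$, vanishes for $s\ge-p/5$, and is affine in between. The second, $\phi_2$, is the tent function supported in $[-p/5,0]$ with value $1$ at $s=-p/10$. Both have squared $L^2$ norm $O(p^{-2})$, and
\[
\|\nabla\phi_1\|_2^2=\frac{8\pi}p,\qquad\|\nabla\phi_2\|_2^2=\frac{40\pi}p .
\]
Integrating over $s\le-9p/20$ and over $-p/10\le s\le1-p/10$, respectively, we get
\[
\|\phi_1\|_{p+1}^2\ge e^{-9/5}+o(1),\qquad\|\phi_2\|_{p+1}^2\ge e^{-2/5}+o(1).
\]
By \eqref{Neh} and minimality,
\[
2p\,\E(u)\le8\pi e\,(e^{4/5}+5e^{-3/5})+o(1).
\]
By \eqref{MT}, $2p\,c_0\ge8\pi e+o(1)$. Since $e^{4/5}+5e^{-3/5}<4.97$, both assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:four}]
Let $M=|u(\rho_1)|>1$. The radial estimate $u(r)^2\le C\|u\|_{H^1}^2\log(e+1/r)$ and Proposition \ref{prop:en} give $r_1<\rho_1\le e^{-cp}$. Put $s_1=\log r_1$, $s_2=\log\rho_1$ and $v(s)=-u(e^s)$. Then
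\begin{equation}\label{v}
v''=-e^{2s}(v^p-v)\qquad\text{for }s>s_1,
\end{equation}
and $v$ increases from $0$ to $M$ on $[s_1,s_2]$. Define
\[
A=p\rho_1^2M^{p-1},\qquad\gamma=\frac{p\,v'(s_1)}M .
\]

\emph{Step 1: $A>32$ for large $p$.} Multiplying \eqref{v} by $v'$ and integrating over $[s_1,s_2]$ gives $\frac12v'(s_1)^2\le\rho_1^2M^{p+1}/(p+1)$. On the same interval $v'\le v'(s_1)+\rho_1^2M$. Hence
\begin{equation}\label{two}
\gamma^2\le2A,\qquad1\le\Big(\frac\gamma p+\rho_1^2\Big)(s_2-s_1).
\end{equation}
The function $\tilde u=r_1^{2/(p-1)}u(r_1\cdot)$ is a positive solution of $-\Delta\tilde u+r_1^2\tilde u=\tilde u^p$ in $B_1$, vanishing on the boundary. So $\int|\nabla\tilde u|^2\le\int\tilde u^{p+1}$, and the version of \eqref{MT} for $B_1$ gives $p\int|\nabla\tilde u|^2\ge8\pi e+o(1)$. By the Pohozaev and Poincar\'e inequalities and identities,
\[
2\pi\tilde u'(1)^2=\frac4{p+1}\int\tilde u^{p+1}-2r_1^2\int\tilde u^2\ge\Big(\frac4{p+1}-Cr_1^2\Big)\int|\nabla\tilde u|^2 .
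\]
Therefore
\begin{equation}\label{slope}
p\,v'(s_1)\ge(4\sqrt e+o(1))\,r_1^{-2/(p-1)} .
\end{equation}
Suppose that $A\le32$ along a sequence $p\to\infty$. By \eqref{two}, $\gamma\le8$ and $s_2-s_1\ge(\frac18+o(1))p$. Also $M\le\rho_1^{-2/(p-1)}$ for $p\ge32$. Then \eqref{slope} yields
\[
\gamma\ge(4\sqrt e+o(1))\,e^{2(s_2-s_1)/(p-1)}\ge4e^{3/4}+o(1)>8,
\]
a contradiction.

\emph{Step 2: the limit problem.} It suffices to argue along a sequence on which $A^{-1/2}\to\delta$. By Step 1, $\delta^2\le1/32$. Define $z_p$ by
\[
v(s_2+A^{-1/2}\tau)=M\Big(1+\frac{z_p(\tau)}p\Big).
\]
Then $z_p(0)=z_p'(0)=0$ and, as long as $z_p>-p$,
\[
z_p''=-e^{2\tau/\sqrt A}\Big[\Big(1+\frac{z_p}p\Big)^p-\frac{p\rho_1^2}A\Big(1+\frac{z_p}p\Big)\Big].
\]
Since $p\rho_1^2\to0$, the function $2\tau/\sqrt A+z_p$ converges locally uniformly to the solution of $Z''=-e^Z$ with $Z(0)=0$, $Z'(0)=2\delta$. This solution is given by
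\[
e^Z=\frac{2\beta^2}{\cosh^2\beta(\tau-\tau_0)},\qquad\beta^2=\frac12+\delta^2,
\]
for some $\tau_0$. The operator $-\partial_\tau^2-e^Z$ has the eigenvalue $-\beta^2$, with eigenfunction $1/\cosh\beta(\tau-\tau_0)$. Since $\delta^2<1/30$, we have $16\delta^2<\beta^2$. So there is $\chi\in C_c^\infty(\R)$ with
\[
\int\big(\chi'^2+(16\delta^2-e^Z)\chi^2\big)\,d\tau<0 .
\]
Let $\phi(r)=\chi(\sqrt A\,(\log r-s_2))$. For large $p$ it is supported in $(r_1,\infty)$, and $A^{-1/2}q_{16}(\phi)$ converges to the last integral. This completes the proof.
\end{proof}

\section{Appendix}

\subsection{The periodic limit problem}

\begin{lemma}\label{lem:gap}
We have $\lambda(1)\le-(p-1)\pi^2$, and $(\lambda(1),0)$ is the first spectral gap of \eqref{Hill}. In particular $\kappa=1$ on $[\lambda(1),0]$.
\end{lemma}

\begin{proof}
Using the antiperiodic function $w$ as a test function gives
\[
\lambda(1)\le-(p-1)\frac{\int_0^1w'^2}{\int_0^1w^2}\le-(p-1)\pi^2 .
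\]
The function $w'$ is an antiperiodic solution of \eqref{Hill} with $\lambda=0$, and it has one zero in $[0,1)$. So $0$ is one of the two lowest antiperiodic eigenvalues. As the lowest is negative, $0$ is the second.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:theta}]
Let $\beta=\frac{p-1}{p+1}\in(0,1)$ and $B=\int_0^\pi\sin^{-\beta}\varphi\,d\varphi$. On $(0,1)$ write $w=\|w\|_\infty\sin^{2/(p+1)}\varphi$, with $\varphi\in(0,\pi)$. Conservation of energy gives
\[
dt=B^{-1}\sin^{-\beta}\varphi\,d\varphi,\qquad p\,w^{p-1}=(1+\beta)B^2\sin^{2\beta}\varphi .
\]
In the variable $\varphi$, \eqref{Hill} is a first order linear system for $(\phi,d\phi/dt)$. Its coefficients are holomorphic in $(\lambda,\beta)$ with values in $L^1(0,\pi)$, for $\beta$ near the interval $(0,1)$. So the trace $\mathcal D(\lambda,p)$ of the monodromy matrix is real analytic.

We have $\mathcal D(\lambda(\xi),p)=2\cos\pi\xi$. Since the first gap is open, $\partial_\lambda\mathcal D\ne0$ on the whole closed first band \cite{E}. By the implicit function theorem, $\lambda(\xi)$ is jointly analytic in $(\xi,p)\in[0,1]\times(1,\infty)$. It is negative by Lemma \ref{lem:gap}. Hence $\Theta$ is analytic and positive on $(1,\infty)$, and it only remains to show that $\theta$ is not constant.

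If $N\ge3$, then $\sigma\to0$ as $p\to p_S$, so $\theta\to\infty$. Let $N=2$, so that $\sigma=4/(p+3)$. As $p\to1$ we have $\lambda(\xi)\ge\pi^2\xi^2-(1+\beta)B^2\to\pi^2(\xi^2-1)$. By Fatou's lemma,
\[
\liminf_{p\to1}\theta(p)\ge\frac1\pi\int_0^1\frac{d\xi}{\sqrt{1-\xi^2}}=\frac12 .
\]
On the other hand, Lemma \ref{lem:gap} gives $\theta(3)\le\frac3{2\sqrt2\,\pi}<\frac12$.
\end{proof}

\subsection{Analytic dependence on the exponent}

\begin{lemma}\label{lem:an}
Let $N\ge3$, $k\ge1$ and $\ell\ge2$. Near each $p_0\in(1,p_S)$ there is a real analytic function of $p$ that vanishes exactly when $-\mu_\ell$ is a singular eigenvalue of $u_{k,p}$.
\end{lemma}

\begin{proof}
Fix $R$ large, beyond the last zero of $u_{k,p_0}$. Consider the solution $u$ of the radial equation with $u(0)=\alpha$, $u'(0)=0$, together with the solution $\psi\sim r^\ell$ of \eqref{mode} for $\mu=\mu_\ell$. We claim that their Cauchy data at $R$ are analytic in $(p,\alpha)$ near $(p_0,u_{k,p_0}(0))$.

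Away from the zeros of $u$ this is standard, because the equations are analytic in $(u,p)$. Across a zero, which is simple, we take $s=u$ as the independent variable. The resulting system for $(r,u',\psi,\psi')$ is continuous in $s$ and holomorphic in $p$ and in the unknowns, since $p$ enters only through $|s|^{p-1}s$ and $p|s|^{p-1}$. Its transition map is therefore analytic. This proves the claim.

On $[R,\infty)$ we look for decaying solutions of the form $(-1)^kcK(1+h)$. Here $K$ is the positive decaying radial solution of $\Delta K=K$, and $c$ is close to the limit of $|u_{k,p_0}|/K$ at infinity. Variation of constants gives
\[
h(r)=\int_r^\infty\mathcal K(r,s)\,(cK(s))^{p-1}(1+h(s))^p\,ds,
\]
with a bounded kernel $\mathcal K$ independent of $p$ and $c$. For large $R$ the right-hand side is a contraction of the ball $\|h\|_\infty\le\frac12$, holomorphic in $(p,c,h)$. So the Cauchy data at $R$ are analytic in $(p,c)$. The same argument applies to the decaying solution of \eqref{mode}.

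Matching $(u,u')$ at $R$ gives two analytic equations for $(\alpha,c)$. Their Jacobian is, up to sign, the Wronskian of the regular and the decaying radial solutions of $L_u\psi=0$. It is nonzero by Theorem A. Hence $\alpha$ and $c$ are analytic functions of $p$, and by uniqueness they describe $u_{k,p}$. The required function is the Wronskian at $R$ of the regular and the decaying solutions of \eqref{mode}.
\end{proof}

\end{document}
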